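\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{namedassumption}[1]
{\par\medskip\noindent\textbf{Assumption [#1].}\ }{\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lm}{L^{\infty-}}
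\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Invariant Measures as Estimators to All Orders:\\
Localization, Stochastic Expansions and Universal Bias Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yano obtained second-order stochastic expansions for estimators built from the invariant measure of a data-dependent diffusion, assuming that this measure concentrates at the true parameter. We extend the expansions to every order, with a remainder bound of optimal order that holds for every sample. We also prove the concentration. For likelihoods and general criteria at positive temperature, identifiability is necessary and sufficient for our bound, whatever the additional drift and however degenerate the other critical points.

We then extend Yano's universal bias correction to all orders. For regular models with estimation rate $a_n$, we construct one diffusion such that, for every $k$ and every smooth functional, an explicit combination of $k+1$ quantities computed from its invariant measure has bias $O(a_n^{2k+2})$. The exponent is optimal among such combinations. Letting $k$ grow makes the bias smaller than every power of $a_n$ and preserves the first-order behavior. The data are never resampled and the functional is never differentiated.
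\end{abstract}

\section{Introduction}

Let $\{P_{n,\theta}:\theta\in\Theta\}$, $n\ge1$, be statistical models on a compact parameter manifold, with estimation rate $a_n\downarrow0$ and true value $\theta_0$. Let $\Psi_n$ be a random one-form and $g$ a Riemannian metric. The leading example is $\Psi_n=-a_n^2\,\dd\ell_n$, with $\ell_n$ the log likelihood and $g$ the Fisher metric. Yano~\cite{Yano} proposed to base estimation on an invariant probability measure $\mu_n$ of the normally reflected diffusion
\begin{equation}\label{eq:process}
 \dd\theta_t=\tfrac12\{-a_n^{-2}g^{-1}\Psi_n+V\}(\theta_t)\,\dd t+\sqrt\tau\,\dd B_t-\mathbf n(\theta_t)\,\dd K_t .
\end{equation}
Here $B$ is Brownian motion for $g$, the last term is the reflection, $\tau\ge0$ is a temperature and $V$ is any smooth vector field. In general $\mu_n$ has no explicit form.

Given a loss $W$, let $m(\theta)$ minimize $W(\theta,\cdot)$ and let $\widehat z_n$ minimize $\int W(\theta,\cdot)\,\mu_n(\dd\theta)$. The main theorem of \cite{Yano} expands $\mu_n(f)$ and $\gamma(\widehat z_n)$, for smooth $f$ and $\gamma$, with remainder $o(a_n^2)$. For $\tau=1$ and a suitable $V$, it implies that
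\begin{equation}\label{eq:two}
 2\gamma(\widehat z_n)-\mu_n(\gamma\circ m)
\end{equation}
estimates $\gamma(m(\theta_0))$ with bias $o(a_n^2)$, for every $\gamma$. The theorem rests on the hypothesis, called [A2] there, that for some $\kappa\in(0,1)$
\begin{equation}\label{eq:A2}
 \E_{n,\theta_0}\,\mu_n\{\theta:d(\theta,\theta_0)\ge a_n^\kappa\}=O(a_n^L)\qquad\text{for all }L .
\end{equation}
This hypothesis concerns the unknown measure itself and is not verified in \cite{Yano}. We ask when it holds, and what lies beyond second order.

A simple example suggests how to continue \eqref{eq:two}. For a Poisson sample with mean $\bar X>0$, under squared loss, Yano's diffusion on $(0,\infty)$ has the gamma law with shape $n\bar X$ and rate $n$ as its invariant measure. The average of $J$ independent draws from this law has $l$th moment
\[
 \prod_{i=0}^{l-1}\Bigl(\bar X+\frac{is}{n}\Bigr),\qquad s=\frac1J .
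\]
At $s=-1$, this polynomial is the unbiased estimator of $\theta^l$. The two terms of \eqref{eq:two} correspond to $s=0$ and $s=1$, so \eqref{eq:two} is the linear extrapolation to $s=-1$.

In general, let $\widehat z_{n,J}$ minimize the average loss over $J$ independent draws from $\mu_n$, and let $\E^*$ denote integration over these draws. Extrapolation of degree $k$ gives
\begin{equation}\label{eq:introk}
 (k+1)!\,\gamma(\widehat z_n)+\sum_{J=1}^k(-1)^{k+1-J}\binom{k+1}{J+1}J^{k+1}\,\E^*\gamma(\widehat z_{n,J}).
\end{equation}
For $k=1$ this is \eqref{eq:two}. For $k=2$ it is $6\gamma(\widehat z_n)+3\mu_n(\gamma\circ m)-8\,\E^*\gamma(\widehat z_{n,2})$.

Our main result, Theorem~\ref{thm:main}, expands $\mu_n(f)$, $\gamma(\widehat z_n)$ and $\E^*\gamma(\widehat z_{n,J})$ to any order $N$. If $\Psi^{\theta_0}$ is the deterministic limit of $\Psi_n$, the error is at most
\[
 C\bigl(a_n+\|\Psi_n-\Psi^{\theta_0}\|_{C^N}\bigr)^{N+1}
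\]
for every sample. No hypothesis on $\mu_n$ is made. When $\tau>0$ and $\Psi^{\theta_0}=\dd H$, this bound holds if and only if $\theta_0$ is the unique minimizer of $H$. For a likelihood, this is just identifiability. A local form of the theorem contains the theorem of \cite{Yano}, under its original assumptions, as the case $N=2$.

We next adjust the drift, once and for all, so that \eqref{eq:introk} has bias $O(a_n^{2k+2})$ for all $k$ and all $\gamma$ (Theorem~\ref{thm:bias}). This works for every regular estimating function whose limit has a unique zero. The adjustment is a deterministic function of $\theta$, $\Psi_n(\theta)$ and $a_n$, and its dependence on $\Psi_n$ cannot be removed. In exponential families we also give a construction that needs no such adjustment: one extrapolates Yano's natural-gradient diffusion to temperature $-1$.

We turn to earlier work. Complete expansions of stationary densities are known for a fixed drift with one globally attracting equilibrium; see Sheu~\cite{Sheu}, Mikami~\cite{Mikami}, and Le Peutrec, Michel and Nectoux~\cite{LMN}. Our drift varies with the data and may have many attractors. Our local analysis iterates the Ornstein--Uhlenbeck Poisson equation already used in \cite{Yano}. Freidlin and Wentzell~\cite[Chapter 6]{FW} determine where a stationary measure concentrates when there are finitely many recurrent classes, and Mou, Qi, Shen and Yi~\cite{MQSY} study densities beyond point attractors. For asymptotically gradient drifts we need no finiteness assumption. In its place we use a Sard-type argument, an idea from the work of Sorrentino~\cite{Sorrentino} and Fathi, Figalli and Rifford~\cite{FFR} on the Mather quotient.

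Bias can be reduced to arbitrary order by the generalized jackknife~\cite{SGO}, by the iterated bootstrap~\cite{HM,KZ}, or by Taylor corrections~\cite{Withers,CK}. These methods recompute the estimator on other data sets or differentiate the functional. Firth's adjusted score~\cite{Firth}, Iba's correction from one posterior sample~\cite{Iba}, and \eqref{eq:two} avoid this and remove the leading bias term. Our contribution is to reach all orders, for all functionals at once, from a single invariant measure. The idea of extrapolating added noise to the level $-1$ is that of the SIMEX method of Cook and Stefanski~\cite{CS}. Extrapolation in a tempering parameter is used for posterior computation in \cite{Xi}.

Section~\ref{sec:setup} describes the setting, and Section~\ref{sec:formal} gives the expansion coefficients and the assumptions. Sections~\ref{sec:main} and~\ref{sec:bias} state the results. Sections~\ref{sec:proof} and~\ref{sec:rest} contain the proofs, and Appendix~\ref{app} contains the Sard-type lemma.

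\section{Statistical Setup}\label{sec:setup}

\subsection{Experiment and one-form}

We work in the framework of \cite{Yano}. Let $(\Theta,g)$ be a compact connected smooth Riemannian manifold of dimension $p$, with smooth and possibly empty boundary. Write $d$, $\vol$, $\Delta$ and $\mathbf n$ for its distance, volume, Laplacian and outward unit normal. The true value $\theta_0$ lies in the interior $\Theta^\circ$.

The input $\Psi_n$ is a random smooth one-form. Its population version is a \emph{precontrast}: a family of one-forms $\Psi^\theta$, jointly smooth in $\theta$ and the base point, with $\Psi^\theta(\theta)=0$ and $(\nabla\Psi^\theta)(\theta)=g(\theta)$. We take $a_n\le1$ and put
\[
 \eps:=a_n^2,\qquad \eta_n:=\Psi_n-\Psi^{\theta_0}.
\]

\subsection{Generator and invariant measure}

The generator of \eqref{eq:process}, multiplied by $2\eps$, is $\cL_n=\tau\eps\Delta+b_n$, where
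\begin{equation}\label{eq:drift}
 b_n=-g^{-1}\Psi_n+\eps V .
\end{equation}
Bias reduction requires a larger class of drifts. An \emph{adjustment} is a smooth deterministic map $F(\theta,y,\eps)\in T_\theta\Theta$, defined for $y\in T^*_\theta\Theta$ and $\eps\in\R$, that is $O(|y|^2+|\eps|)$ near $y=0$, $\eps=0$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The \emph{adjusted drift} is
\begin{equation}\label{eq:adjusted}
 b_n=-g^{-1}\Psi_n+F\bigl(\,\cdot\,,\chi(|\Psi_n|^2/a_n)\Psi_n,\eps\bigr).
\end{equation}
Its last term is bounded by $Ca_n$ for every sample. The choice $F=\eps V$ gives \eqref{eq:drift}.

Let $\mu_n$ be a measurably chosen invariant probability measure of the normally reflected process. It is unique if $\tau>0$. By It\^o's formula, for smooth $f$,
\begin{equation}\label{eq:ito}
 \mu_n(\cL_nf)\ge0\ \text{ if }\mathbf nf\ge0\text{ on }\partial\Theta,\qquad
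 \mu_n(\cL_nf)=0\ \text{ if }\mathbf nf=0\text{ on }\partial\Theta .
\end{equation}

\subsection{Decision rules}

Let $Z$ be a compact smooth manifold, possibly with boundary. A \emph{loss} is a continuous function $W:\Theta\times Z\to\R$ with the following properties. Each $W(\theta,\cdot)$ has a unique minimizer $m(\theta)$, and $m(\Theta^\circ)\subset Z^\circ$. Near the graph of $m$, the function $W$ is smooth, and its Hessian in $z$ at $m(\theta)$ is positive definite.

For a probability measure $\nu$ on $\Theta$, let $\mathfrak z(\nu)$ be a measurably chosen minimizer of $\int W(\theta,\cdot)\,\nu(\dd\theta)$, and put $\widehat z_n=\mathfrak z(\mu_n)$. For $s\in S:=\{0,1,\frac12,\frac13,\dots\}$ define
\begin{equation}\label{eq:A}
 A_n^{(0)}(\gamma):=\gamma(\widehat z_n),\qquad
 A_n^{(1/J)}(\gamma):=\int\gamma\Bigl(\mathfrak z\Bigl(\frac1J\sum_{i=1}^J\delta_{\vartheta_i}\Bigr)\Bigr)\,\mu_n^{\otimes J}(\dd\vartheta).
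\end{equation}
In particular, $A_n^{(1)}(\gamma)=\mu_n(\gamma\circ m)$. The functions $f$ on $\Theta$ and $\gamma$ on $Z$ are smooth and real valued. Vector-valued functions are treated componentwise.

\section{Formal Series and Assumptions}\label{sec:formal}

\subsection{Notation}

Constants $c,C>0$ may change from line to line. They never depend on $n$, on the sample, on $s\in S$ or on the test functions. The symbols $O_{\Lm}$ and $o_{\Lm}$ denote bounds in $L^q(P_{n,\theta_0})$ for every finite $q$. We write $O(a_n^\infty)$ for a quantity that is $O(a_n^L)$ for every $L$.

Fix a chart $x$ centered at $\theta_0$ with $g_{ij}(0)=\delta_{ij}$, and a chart $z$ centered at $m(\theta_0)$. Put $B_r=\{|x|<r\}$. Let $\Delta_x$ be the flat Laplacian and $M$ the matrix of $\dd m(\theta_0)$.

We use indeterminates $x$, $z$, $\eps$ and, for each multi-index $\alpha$, a $p$-vector $\eta_\alpha$. For $|\alpha|\ge1$ we also use a scalar $Y_\alpha$, and we set $Y_0=1$. The \emph{weight} of $\eps$ is $2$, that of $Y_\alpha$ is $|\alpha|$, and every other indeterminate has weight $1$. A \emph{series} is a formal sum of homogeneous polynomials, one of each weight $0,1,2,\dots$. We write $[q]_N$ for the part of $q$ of weight at most $N$, and $\cR$ for the ring of series in $\eps$ and the $\eta_\alpha$. Smooth functions are identified with their Taylor series. In estimates, polynomials are evaluated at $\eps=a_n^2$ and $\eta_\alpha=\partial^\alpha\eta_n(\theta_0)$.

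For a linear functional $\Phi$ with $\Phi1=1$, the cumulant $\cum_j^\Phi(f_1,\dots,f_j)$ is the coefficient of $t_1\cdots t_j$ in $\log\Phi(e^{\sum t_if_i})$.

\subsection{The formal invariant measure}

In $\cL_n$, replace $\eta_n$ by $\sum_\alpha\eta_\alpha x^\alpha/\alpha!$, replace $\chi$ by $1$, and expand all coefficients. This gives an $\cR$-linear operator $\cL=\cL_0+\cL_+$, where $\cL_+=\sum_{w\ge1}\cL_w$, each $\cL_w$ raises weight by exactly $w$, and
\[
 \cL_0=\tau\eps\Delta_x-(x+\eta_0)\cdot\partial_x .
\]
For other linear maps too, a subscript $w$ denotes the part that raises weight by $w$.

Let $T=\exp(\frac{\tau\eps}2\Delta_x-\eta_0\cdot\partial_x)$. Since $Tx^i=(x^i+\tau\eps\partial_i-\eta_0^i)T$, we have $T\cL_0=-(x\cdot\partial_x)T$. Define $\mathcal I1=0$ and $\mathcal Ix^\alpha=x^\alpha/|\alpha|$ for $\alpha\neq0$, and set
\[
 \Lambda_0q:=(Tq)|_{x=0},\qquad \cP:=T^{-1}\mathcal IT .
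\]
Thus $\Lambda_0$ is integration against $N(-\eta_0,\tau\eps I)$, and $-\cL_0\cP=-\cP\cL_0=1-\Lambda_0$. Put
\begin{equation}\label{eq:Lambda}
 \Lambda:=\Lambda_0\sum_{j\ge0}(\cL_+\cP)^j,\qquad \cG:=\cP\sum_{j\ge0}(\cL_+\cP)^j .
\end{equation}
Only finitely many terms contribute to each weight. We have
\begin{equation}\label{eq:poisson}
 q=\Lambda q-\cL\cG q,\qquad \Lambda1=1,\qquad \Lambda\cL=0 .
\end{equation}
The first identity follows from $\Lambda_0-\cL\cP=1-\cL_+\cP$. For the last, $\Lambda=\Lambda_0+\Lambda\cL_+\cP$ gives $\Lambda\cL_0=-\Lambda\cL_+(1-\Lambda_0)=-\Lambda\cL_+$. These identities hold for every real $\tau$.

The variable $\eta_\alpha$ enters $\cL$ only through $\eta_\alpha x^\alpha$. Hence $[\Lambda f]_N$ involves only those $\eta_\alpha$ with $|\alpha|<N$.

\subsection{The formal decision rule}

Since the Hessian of $W$ is invertible, the equation
\begin{equation}\label{eq:z}
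 \sum_\alpha\frac{Y_\alpha}{\alpha!}\,\partial_x^\alpha\partial_zW(0,\mathsf z)=0
\end{equation}
determines, weight by weight, a unique series $\mathsf z$ in the $Y_\alpha$ without constant term. Its part of weight one is $MY$, where $Y=(Y_\alpha)_{|\alpha|=1}$.

For $s\in\R$, define an $\cR$-linear functional $\Lambda^{(s)}$ on series in the $Y_\alpha$ by $\Lambda^{(s)}1=1$ and
\begin{equation}\label{eq:Lambdas}
 \cum_j^{\Lambda^{(s)}}(Y_{\alpha_1},\dots,Y_{\alpha_j})=s^{j-1}\cum_j^\Lambda(x^{\alpha_1},\dots,x^{\alpha_j}),\qquad j\ge1,
\end{equation}
with $0^0=1$. For $s=1/J$, this is the rule for the cumulants of an average of $J$ independent copies. Neither $\Lambda$ nor $\Lambda^{(s)}$ lowers weight.

\subsection{Assumptions}

The first assumption is deterministic and does not involve $V$ or $F$.

\begin{namedassumption}{I}
There is $H\in C^\infty(\Theta)$ for which one of the following holds.
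\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tau>0$, $\Psi^{\theta_0}=\dd H$, and $\theta_0$ is the unique minimizer of $H$.
\item $\ip{\dd H,\Psi^{\theta_0}}>0$ on $\Theta\setminus\{\theta_0\}$, and $\mathbf nH\ge0$ on $\partial\Theta$.
\end{enumerate}
\end{namedassumption}

In (a), only the limit has to be exact, not $\Psi_n$. The second assumption is used only for statements about bias.

\begin{namedassumption}{B}
The following hold locally uniformly in $\theta_0\in\Theta^\circ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\eta_n\|_{C^N(\Theta)}=O_{\Lm}(a_n)$ for every $N$.
\item In every chart, each joint cumulant of order $j\ge1$ of the components of $\eta_n$ and their derivatives at $\theta_0$ has an asymptotic expansion $\sum_{l\ge\max(1,j-1)}\varkappa_l(\theta_0)\eps^l$, with coefficients smooth up to $\partial\Theta$.
\item The covariance of $\Psi_n(\theta_0)$ is $\eps g(\theta_0)+O(\eps^2)$.
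\end{enumerate}
\end{namedassumption}

Under [B], replacing each monomial in the $\eta_\alpha$ by the expansion of its expectation defines an $\R[[\eps]]$-linear map $\bE:\cR\to\R[[\eps]]$. We have $2\max(1,j-1)\ge j$, with equality only for $j=2$. Therefore $\bE$ does not lower weight, and $\bE_0$ is a centered Gaussian expectation under which $\eta_0$ has covariance $\eps I$. Put
\begin{equation}\label{eq:Omega}
 \Omega^{(s)}\gamma:=\bE\Lambda^{(s)}\gamma(\mathsf z)=:\sum_{l\ge0}\eps^l\,\mathcal B_l(s)\gamma .
\end{equation}
Composing the three weight-preserving parts gives
\begin{equation}\label{eq:Omega0}
 \Omega_0^{(s)}e^{t\cdot z}=\exp\bigl\{\tfrac12\eps(1+\tau s)|M^{\mathsf T}t|^2\bigr\}.
\end{equation}

\section{Stochastic Expansion to All Orders}\label{sec:main}

For $N\ge1$, let $R_{n,N}$ be the supremum of
\[
 \bigl|\mu_n(f)-[\Lambda f]_N\bigr|+\bigl|A_n^{(s)}(\gamma)-[\Lambda^{(s)}\gamma(\mathsf z)]_N\bigr|
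\]
over $s\in S$, $\|f\|_{C^{N+1}}\le1$ and $\|\gamma\|_{C^{N+1}}\le1$. Given a radius $r$, put $e_j=|\mathrm D^j\eta_n(\theta_0)|$ for $1\le j<N$ and $e_N=\sup_{B_{2r}}|\mathrm D^N\eta_n|$, where $\mathrm D$ is differentiation in the chart. Set
\[
 \sigma_n:=a_n+|\Psi_n(\theta_0)|,\qquad \beta_n:=\sigma_n+\max_{1\le j\le N}(\sigma_n^{j-1}e_j)^{1/j}.
\]

\begin{theorem}\label{thm:main}
Let the drift be \eqref{eq:drift} and let $N\ge1$.
\begin{enumerate}
\item Under Assumption [I], for every $n$ and every smooth one-form $\Psi_n$,
\[
 R_{n,N}\le C\bigl(a_n+\|\Psi_n-\Psi^{\theta_0}\|_{C^N(\Theta)}\bigr)^{N+1}.
\]
\item Without [I], there are $r_0,c,C>0$ such that
\[
 R_{n,N}\le C\sigma_n\beta_n^N+Ca_n^{-C}\mu_n(B_r^c)^{1/2}
\]
whenever $a_n\le r\le r_0$ and $\beta_n+\sup_{B_{2r}}|\mathrm D\eta_n|\le c$.
\item Let $\tau>0$ and $\Psi^{\theta_0}=\dd H$. If $\theta_0$ is not the unique minimizer of $H$, there are inputs with $\|\eta_n\|_{C^N(\Theta)}\to0$ and $R_{n,N}\not\to0$.
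\end{enumerate}
\end{theorem}

Parts (i) and (iii) rest on a deterministic result, in which the critical set of $H$ is unrestricted.

\begin{theorem}\label{thm:ldp}
Let $H\in C^\infty(\Theta)$. Along a sequence $h\downarrow0$, let $b_h$ be smooth vector fields converging uniformly to $-\nabla H$. Let $\rho_h$ be the stationary density of the normally reflected diffusion with generator $h\Delta+b_h$. Then $-h\log\rho_h\to H-\min H$ uniformly on $\Theta$.
\end{theorem}

\begin{corollary}\label{cor:A2}
Under [I], for either drift \eqref{eq:drift} or \eqref{eq:adjusted}, every $q\ge1$ and every sample,
\[
 \int d(\theta,\theta_0)^q\,\mu_n(\dd\theta)\le C_q(a_n+\|\eta_n\|_\infty)^q .
\]
In particular, if $\|\eta_n\|_\infty=O_{\Lm}(a_n^\delta)$ for some $\delta\in(0,1]$, then \eqref{eq:A2} holds for all $\kappa\in(0,\delta)$.
\end{corollary}

Taking expectations gives the complete bias expansion.

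\begin{proposition}\label{prop:bias}
Assume [I] and [B], and let the drift be \eqref{eq:adjusted}, with any adjustment. Then $R_{n,N}=O_{\Lm}(a_n^{N+1})$, and for $s\in S$
\[
 \E_{n,\theta_0}A_n^{(s)}(\gamma)=\gamma(m(\theta_0))+\sum_{1\le l\le N/2}a_n^{2l}\,\mathcal B_l(s)\gamma+O\bigl(\|\gamma\|_{C^{N+1}}a_n^{N+1}\bigr).
\]
Each $\mathcal B_l(s)\gamma$ is a polynomial in $s$ of degree at most $l$. The bounds are locally uniform in $\theta_0$.
\end{proposition}

\subsection{Relation to existing results and examples}

Theorem 4.1 of \cite{Yano} follows from Theorem~\ref{thm:main}(ii) with $N=2$, normal coordinates and $r=a_n^\kappa$. Indeed, its Assumption [A1] gives
\[
 \sigma_n=O_{\Lm}(a_n),\qquad e_1=o_{\Lm}(a_n^{1/2}),\qquad e_2=o_{\Lm}(1).
\]
Hence $\sigma_n\beta_n^2=o_{\Lm}(a_n^2)$, and the smallness condition fails with probability $O(a_n^\infty)$. We always have $R_{n,2}\le C(1+\sigma_n+e_1)^2$, so \eqref{eq:A2} yields $R_{n,2}=o_{\Lm}(a_n^2)$. The expansions coincide because $\frac12\cL_0$ and $\frac12\cL_1$, written in the variable $x/a_n$, are the two operators of \cite[Proposition 7.1]{Yano}.

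The exponent in Theorem~\ref{thm:main}(i) is optimal. Take $\eta_n=a_n\xi$ for a fixed one-form $\xi$, and $f=(x^1)^{N+1}$ near $\theta_0$. Then $[\Lambda f]_N=0$, while the next order shows that $a_n^{-N-1}\mu_n(f)$ tends to the $(N+1)$th moment of $N(-\xi_1(\theta_0),\tau)$.

\begin{example}\label{ex:iid}
Consider an identifiable i.i.d.\ model with positive densities $p_\theta$ and nondegenerate Fisher information $g$. Suppose that every $C^N(\Theta)$ norm of $\theta\mapsto\log p_\theta(X_1)$ has moments of all orders, uniformly in the true value. Suppose also that the moments of its derivatives are smooth and may be differentiated under the integral sign. Take $a_n=n^{-1/2}$ and $\Psi_n=-n^{-1}\dd\ell_n$. Then [I](a) holds for every $\tau>0$, with $H$ the Kullback--Leibler divergence. Condition [B](a) follows from the Sobolev and Marcinkiewicz--Zygmund inequalities. The rest of [B] holds because $\eta_n$ is centered and its cumulants of order $j$ are proportional to $n^{1-j}$.
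\end{example}

\begin{example}\label{ex:disc}
If $\Psi^{\theta_0}$ is not exact, uniqueness of its zero cannot replace [I]. On the Euclidean unit disc with polar coordinates $(\varrho,\varphi)$, take $\theta_0=0$, $H=\varrho^2/2-\varrho^4$ and $\Psi_n=\Psi^{0}=\dd H+\varrho^4\dd\varphi$. The origin is the only zero. The rotational part of the drift is divergence free and tangent to circles. For $\tau=1$ and $V=0$ we therefore have $\mu_n\propto e^{-H/\eps}\vol$, which concentrates at the boundary.
\end{example}

For non-exact limits we prove only the sufficiency of [I](b), not a characterization. Corollary~\ref{cor:gmm} below shows that this does not restrict bias reduction.

\section{Universal Bias Reduction to All Orders}\label{sec:bias}

Let $\tau>0$, $s_0=0$, and $s_J=1/J$ for $J\ge1$. Extrapolating to $s_*:=-1/\tau$, define
\begin{equation}\label{eq:estimator}
 \widetilde\gamma_{n,k}:=\sum_{J=0}^kc_{k,J}\,A_n^{(s_J)}(\gamma),\qquad
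 c_{k,J}:=\prod_{0\le i\le k,\ i\ne J}\frac{s_*-s_i}{s_J-s_i}.
\end{equation}
For $k=1$ this is the corrected estimator of \cite[Section 5]{Yano}. For $\tau=1$ it is \eqref{eq:introk}.

\begin{theorem}\label{thm:bias}
Let $\tau>0$. Assume [B], assume [I] at every interior point, and let $\dd m$ be surjective on $\Theta$. There is an adjustment $F$, independent of $n$, $k$, $\gamma$ and $\theta_0$, for which the following hold locally uniformly in $\theta_0\in\Theta^\circ$.
\begin{enumerate}
\item For all $k\ge0$ and $1\le N\le2k+1$,
\[
 \E_{n,\theta_0}\widetilde\gamma_{n,k}-\gamma(m(\theta_0))=O\bigl(\|\gamma\|_{C^{N+1}}a_n^{N+1}\bigr).
\]
In particular, the bias is $O(a_n^{2k+2})$ for every smooth $\gamma$.
\item For every $k$,
\[
 \widetilde\gamma_{n,k}=\gamma(m(\theta_0))-\dd(\gamma\circ m)[g^{-1}\Psi_n](\theta_0)+O_{\Lm}(\|\gamma\|_{C^2}a_n^2).
\]
\item There is a deterministic sequence $k_n\to\infty$ such that, for every smooth $\gamma$, the estimator $\widetilde\gamma_{n,k_n}$ has bias $O(a_n^\infty)$ and satisfies (ii) with remainder $o_{L^2}(a_n)$.
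\end{enumerate}
\end{theorem}

The Taylor coefficients of $F$ are given by the recursion \eqref{eq:recursion}. Like Firth's adjustment, they involve cumulants of the model. We do not claim a closed form for them, and we do not study the Monte Carlo error in evaluating \eqref{eq:A}.

The condition on $\dd m$ holds whenever $m$ is the identity, as for means and Fr\'echet means. It cannot be dropped. For a scalar parameter with $g=1$, $W=(z-\theta^2)^2$ and $\gamma(z)=z$, we have $\widetilde\gamma_{n,k}=\mu_n(\theta^2)$. Its bias at $\theta_0=0$ is $(1+\tau)\eps+O(\eps^2)$ for every $F$.

Assumption [I], on the other hand, can be arranged by passing to a quadratic criterion, as in quasi-posteriors for moment conditions~\cite{CH}.

\begin{corollary}\label{cor:gmm}
Let $\tau>0$. Suppose that $\Psi_n$ satisfies [B] and that each $\theta\in\Theta^\circ$ is the only zero of $\Psi^\theta$. Then the input $\frac12\dd|\Psi_n|^2$ satisfies [B] and [I](a), with the same metric. If $\dd m$ is surjective, Theorem~\ref{thm:bias} applies to this input, and (ii) holds with the original $\Psi_n$.
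\end{corollary}

Theorem~\ref{thm:bias} is sharp in three respects.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Assume [I], [B] and $\dd m(\theta_0)\ne0$. For any adjustment, no fixed linear combination of $k+1$ of the quantities $A_n^{(s)}(\gamma)$ has bias $o(a_n^{2k+2})$ for all $\gamma$.
\item Consider the Bernoulli model on $\Theta=Z=[\frac14,\frac34]$, with squared loss, $\tau=1$ and $k\ge1$. If $F$ does not depend on $y$, then $\widetilde\gamma_{n,k}$ cannot have bias $o(a_n^4)$ throughout $\Theta^\circ$ for both $\gamma(z)=z$ and $\gamma(z)=z^2$.
\item In the same model, let $I\subset\Theta^\circ$ be a nondegenerate compact interval and let $r_n=O(a_n^\infty)$ be positive and decreasing. There is a smooth $\gamma$ for which no sequence of estimators has bias $O(r_n)$ uniformly on $I$.
\end{enumerate}
\end{proposition}

In two situations a drift of the original form \eqref{eq:drift} is enough. The first is that of one prescribed estimand, for example the parameter itself.

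\begin{proposition}\label{prop:one}
Let $\tau\ge0$. Assume [B], and assume [I] at every interior point. Let $\gamma:Z\to\R^q$ be smooth with $\dd(\gamma\circ m)$ surjective on $\Theta$. There is a smooth family of vector fields $V(\cdot,\eps)$ for which $\gamma(\widehat z_n)$ has bias $O(a_n^\infty)$ throughout $\Theta^\circ$.
\end{proposition}

The second is that of a regular exponential family. Let $\Theta$ be a compact connected smooth domain in the open mean-parameter space. Let $v(\theta)$ be the covariance matrix of the sufficient statistic and $\bar X$ its average over $n$ independent observations. Let $\mu_n^\tau$ be the invariant measure, under $v^{-1}$-normal reflection, of
\begin{equation}\label{eq:nef}
 \frac\tau n\sum_{i,j}v^{ij}(\theta)\partial_i\partial_j+(\bar X-\theta)\cdot\partial .
\end{equation}
For $\tau=1$ this is the natural-gradient diffusion of \cite{Yano}, up to a time change.

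\begin{proposition}\label{prop:nef}
Let $\tau_0,\dots,\tau_k>0$ be distinct. For every smooth $f$ and $\theta_0\in\Theta^\circ$,
\[
 \E_{n,\theta_0}\sum_{j=0}^k\Bigl(\prod_{i\ne j}\frac{1+\tau_i}{\tau_i-\tau_j}\Bigr)\mu_n^{\tau_j}(f)=f(\theta_0)+O(n^{-k-1}).
\]
\end{proposition}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ldp}}\label{sec:proof}

\subsection{Global concentration}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The density $\rho_h$ is smooth and positive. The current $h\nabla\rho_h-\rho_hb_h$ is divergence free and tangent to the boundary. Put $e_h=b_h+\nabla H$ and $\phi_h=h\log\rho_h+H$. Then $\|e_h\|_\infty\to0$ and
\begin{equation}\label{eq:weak}
 \int\ip{\nabla\phi_h-e_h,\nabla f}\,\rho_h\,\dd\vol=0\qquad\text{for all }f\in C^\infty(\Theta).
\end{equation}

\emph{Step 1: compactness.} In boundary charts, extend $\rho_h$ by even reflection. Locally it is then a positive weak solution of $\operatorname{div}(\mathsf A\nabla\rho-\mathsf B\rho)=0$, where $\mathsf A$ is bounded, measurable and uniformly elliptic, and $|\mathsf B|\le C/h$. Harnack's inequality \cite[Theorem 8.20]{GT} gives $\sup\rho_h\le C\inf\rho_h$ on every ball of radius $h$, with $C$ independent of $h$. Chaining such balls,
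\[
 |\phi_h(\theta)-\phi_h(\theta')|\le C\{d(\theta,\theta')+h\}.
\]
Since $\rho_h$ takes the value $1/\vol(\Theta)$, the $\phi_h$ are uniformly bounded. Every subsequence therefore has a further subsequence converging uniformly to a Lipschitz function $\phi$. The normalization of $\rho_h$ gives $\max(\phi-H)=0$. It remains to show that $\phi$ is constant.

Let $\nabla_\partial$ be the gradient along $\partial\Theta$ and let $\Sigma=\{\theta\in\partial\Theta:\mathbf nH<0\}$. Define the compact set
\[
 \mathcal C=\{\theta\in\Theta:\nabla H=0\}\cup\{\theta\in\Sigma:\nabla_\partial H=0\}.
\]

\emph{Step 2: $\phi(\Theta)=\phi(\mathcal C)$.} Fix $t_0\in\phi(\Theta)$ and $K>0$. Let $\nu_h$ be the probability measure proportional to
\[
 \exp\bigl[-\{H+K(\phi_h-t_0)^2\}/h\bigr]\vol .
\]
In \eqref{eq:weak} take $f=\Phi(\phi_h)$, where $\Phi'(t)=\exp[-\{t+K(t-t_0)^2\}/h]$. This gives $\nu_h(|\nabla\phi_h|^2)=\nu_h(\ip{e_h,\nabla\phi_h})$, and hence
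\begin{equation}\label{eq:energy}
 \nu_h(|\nabla\phi_h|^2)\le\|e_h\|_\infty^2\to0 .
\end{equation}
Let $X$ be a smooth vector field with $\ip{X,\mathbf n}\le0$ on $\partial\Theta$. The divergence theorem gives
\[
 \nu_h(XH)+2K\,\nu_h\bigl((\phi_h-t_0)X\phi_h\bigr)\ge h\,\nu_h(\operatorname{div}X).
\]
By \eqref{eq:energy}, any weak limit point $\nu$ of $\nu_h$ satisfies $\nu(XH)\ge0$.

At a point $\theta\notin\mathcal C$, some tangent vector has negative $H$-derivative, and it can be taken strictly inward if $\theta\in\partial\Theta$. Extending and cutting off this vector gives an admissible $X$ with $XH\le0$ everywhere and $XH(\theta)<0$. Thus $\nu$ is supported in $\mathcal C$.

Since $\phi_h\to\phi$ uniformly, $\nu$ is also supported on the minimizers of $H+K(\phi-t_0)^2$. At such points $K(\phi-t_0)^2\le\max H-\min H$. Letting $K\to\infty$ shows that $t_0\in\phi(\mathcal C)$.

\emph{Step 3: gradient bounds.} We use a logarithmic test function, as in \cite{BR}. For smooth $\xi$ and $A$, take $f=\xi^2e^{-A/h}/\rho_h$ in \eqref{eq:weak}. With $P=\xi\nabla\phi_h$ and $Q=\xi\nabla(H-A)+2h\nabla\xi$, this says that $P-\xi e_h$ and $P-Q$ are orthogonal in $L^2(e^{-A/h}\vol)$. So $P$ lies on the sphere with diameter $[\xi e_h,Q]$, and in the norm of that space
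\begin{equation}\label{eq:hardy}
 \|\xi\nabla\phi_h\|\le\|\xi\nabla(H-A)\|+\|\xi e_h\|+2h\|\nabla\xi\| .
\end{equation}
First take $A=0$. Weak lower semicontinuity gives $\int\xi^2|\nabla\phi|^2\le\int\xi^2|\nabla H|^2$ for all $\xi$. Hence
\begin{equation}\label{eq:grad1}
 |\nabla\phi|\le|\nabla H|\quad\text{a.e. on }\Theta .
\end{equation}

Next use boundary normal coordinates $(x',t)$, where $t$ is the distance to $\partial\Theta$, and put $\lambda(x')=-\mathbf nH(x')$. Take $A=\lambda(x')t$ and $\xi=\xi_0(x')\xi_1(t)$. Here $\xi_0\in C_c^\infty(\Sigma)$, and $\xi_1$ is supported in the collar and equals $1$ near $0$. On the support of $\xi_0$ we have $\lambda\ge c>0$, and at $t=0$ we have $\nabla(H-A)=\nabla_\partial H$.

Substitute $t=ht'$ in \eqref{eq:hardy} and divide by $h^{1/2}$. The square of the right side tends to $\int_\Sigma\xi_0^2|\nabla_\partial H|^2/\lambda$. On the left, keep only the tangential derivatives. The functions $(x',t')\mapsto\phi_h(x',ht')$ converge locally uniformly to $\phi(x',0)$. By weak lower semicontinuity, the lower limit of the squared left side is at least $\int_\Sigma\xi_0^2|\nabla_\partial\phi|^2/\lambda$. Therefore
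\begin{equation}\label{eq:grad2}
 |\nabla_\partial\phi|\le|\nabla_\partial H|\quad\text{a.e. on }\Sigma .
\end{equation}

\emph{Step 4: conclusion.} The right sides of \eqref{eq:grad1} and \eqref{eq:grad2} are continuous. They therefore bound the local Lipschitz constants of $\phi$ and $\phi|_\Sigma$ at every point. Apply Lemma~\ref{lem:sard} on $\Theta^\circ$ and on $\partial\Theta$ with $G=|\nabla H|^2$, and on $\Sigma$ with $G=|\nabla_\partial H|^2$. It shows that $\phi(\mathcal C)$ has measure zero. By Step 2 and connectedness, this set is the interval $\phi(\Theta)$. Hence $\phi$ is constant.
\end{proof}

\begin{lemma}\label{lem:tail}
Assume [I] and let $U$ be an open neighborhood of $\theta_0$. For either drift, there is $c>0$ such that $a_n+\|\eta_n\|_\infty\le c$ implies $\mu_n(U^c)\le e^{-c/\eps}$.
\end{lemma}

\begin{proof}
We have $\|b_n+g^{-1}\Psi^{\theta_0}\|_\infty\le C(a_n+\|\eta_n\|_\infty)$. In case (a), failure for every $c$ would give a sequence contradicting Theorem~\ref{thm:ldp} with $h=\tau\eps$, because $\inf_{U^c}H>\min H$.

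In case (b), $\dd H$ vanishes at every minimizer of $H$; at the boundary this uses $\mathbf nH\ge0$. So $\theta_0$ is the only minimizer. Normalize $H(\theta_0)=0$ and choose $l>0$ with $H\ge2l$ on $U^c$. For $f=e^{c_1H/\eps}$ we have $\mathbf nf\ge0$ and
\[
 \cL_nf=c_1\eps^{-1}f\,\{\tau\eps\Delta H+\tau c_1|\nabla H|^2+b_nH\}.
\]
If $c_1$ and $c$ are small, the expression in braces is bounded, and on $\{H\ge l\}$ it is below a negative constant. Then \eqref{eq:ito} gives $e^{2c_1l/\eps}\mu_n(U^c)\le Ce^{c_1l/\eps}$. Decreasing $c$ finishes the proof.
\end{proof}

\subsection{Expansion of local moments}

Fix a small $r_0$ such that $\overline B_{2r_0}\subset\Theta^\circ$ and $|g^{-1}\Psi^{\theta_0}-x|\le|x|/8$ on $B_{2r_0}$. Let $a_n\le r\le r_0$ and $a_n\le\sigma\le1$. Put
\[
 u=x/\sigma,\qquad \bar x=x\mathbf 1_{B_r},\qquad \omega=\mu_n(B_r^c).
\]
We shall use the condition
\begin{equation}\label{eq:H1}
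 |b_n+x|\le\tfrac14|x|+C\sigma\quad\text{on }B_{2r}.
\end{equation}

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:H1}. If $q$ is a polynomial in $u$ of bounded degree and with bounded coefficients, then
\[
 |\mu_n(\mathbf 1_{B_r}\cL_nq)|\le Ca_n^{-C}\omega,\qquad \mu_n(\mathbf 1_{B_r}|q|)\le C+Ca_n^{-C}\omega .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:ito} to $\chi(|x|^2/r^2)q$. Since $r,\sigma\ge a_n$, its image under $\cL_n$ is bounded by $Ca_n^{-C}$. This proves the first estimate. For an integer $j\ge1$, condition \eqref{eq:H1} and $\eps\le\sigma^2$ give, on $B_r$,
\[
 \cL_n|u|^{2j}\le-\tfrac32j|u|^{2j}+C|u|^{2j-1}+C|u|^{2j-2}\le-|u|^{2j}+C .
\]
Integrating and using the first estimate gives the second.
\end{proof}

For a number $\beta\in[\sigma,1]$, consider two further conditions, in which operators are written in the variable $u$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
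\item For $0\le w<N$, the coefficients of $\cL_w$ are polynomials in $u$ with coefficients $O(\beta^w)$.
\item On $B_r$, the coefficients of $\cL_n-\sum_{w<N}\cL_w$ are $O(\beta^N(1+|u|)^C)$.
\end{enumerate}

\begin{lemma}\label{lem:expand}
Assume \eqref{eq:H1}, (C1) and (C2). If $\alpha_1,\dots,\alpha_j$ are nonzero and $\sum|\alpha_i|\le N$, then
\[
 \Bigl|\prod_i\mu_n(\bar x^{\alpha_i})-\Bigl[\prod_i\Lambda x^{\alpha_i}\Bigr]_N\Bigr|\le C\sigma\beta^N+Ca_n^{-C}\omega .
\]
\end{lemma}

\begin{proof}
By (C1) with $w=0$, the maps $\Lambda_0$ and $\cP$ are bounded on polynomials in $u$ of bounded degree. Fix $\alpha$ with $1\le|\alpha|\le N$ and put $N'=N-|\alpha|$. By \eqref{eq:Lambda} and (C1), for $w\le N'$, both $\Lambda_wx^\alpha$ and the coefficients of $\cG_wx^\alpha$, as a polynomial in $u$, are $O(\sigma^{|\alpha|}\beta^w)$.

Let $q=\sum_{w\le N'}\cG_wx^\alpha$. Cancel the terms of weight at most $N$ by \eqref{eq:poisson}. On $B_r$ this gives
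\[
 x^\alpha-[\Lambda x^\alpha]_N+\cL_nq
 =\sum_{\substack{i<N,\ w\le N'\\ i+w>N'}}\cL_i\cG_wx^\alpha+\Bigl(\cL_n-\sum_{i<N}\cL_i\Bigr)q .
\]
The right side is at most $C\sigma^{|\alpha|}\beta^{N'+1}(1+|u|)^C\le C\sigma\beta^N(1+|u|)^C$ in absolute value. Integrate over $B_r$ and use Lemma~\ref{lem:moment}. This proves the case $j=1$.

For a product, all factors and their truncated expansions are bounded, so these errors add. A term of weight $w\le N$ in one factor is $O(\sigma\beta^{w-1})$. Hence every discarded product, being of total weight greater than $N$, is $O(\sigma\beta^N)$.
\end{proof}

\subsection{Expansion of the decision rule}

\begin{lemma}\label{lem:decision}
If $r_0$ is small enough, then for $r\le r_0$, every probability measure $\nu$ and $\|\gamma\|_{C^{N+1}}\le1$,
\[
 \Bigl|\gamma(\mathfrak z(\nu))-[\gamma(\mathsf z)]_N\big|_{Y_\alpha=\nu(\bar x^\alpha)}\Bigr|\le C\bigl\{\nu(|\bar x|^{N+1})+\nu(B_r^c)^{1/2}\bigr\}.
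\]
\end{lemma}

\begin{proof}
We first localize as in \cite[Section 7.3]{Yano}. Choose a coordinate ball $O$ around $m(\theta_0)$, and then $r_0$, so that $W$ is smooth with $z$-Hessian at least $cI$ on $\overline B_{r_0}\times\overline O$. By uniqueness of the minimizer and compactness, we can also arrange that
\[
 W(\theta,z)-W(\theta,m(\theta_0))\ge c\qquad(\theta\in B_{r_0},\ z\notin O).
\]
Let $\nu'$ be obtained from $\nu$ by moving its mass outside $B_r$ to $\theta_0$. Put $Q(z)=\int W(\theta,z)\,\nu'(\dd\theta)$. Then $Q$ has a unique minimizer $z'\in O$. Moreover $Q(z)-Q(z')$ is at least $\frac c2|z-z'|^2$ on $O$ and at least $c$ outside $O$. The objectives for $\nu$ and $\nu'$ differ uniformly by at most $C\nu(B_r^c)$. Therefore
\[
 |\gamma(\mathfrak z(\nu))-\gamma(z')|\le C\nu(B_r^c)^{1/2}.
\]

Put $\delta=\nu(|\bar x|^{N+1})^{1/(N+1)}\le r_0$. Then $|Y_\alpha|\le\delta^{|\alpha|}$ for $|\alpha|\le N$, so $z_N:=[\mathsf z]_N=O(\delta)$. We may assume $z_N\in O$, since otherwise $\delta$ is bounded below and the claim is trivial. Taylor's formula and \eqref{eq:z} give $|\partial_zQ(z_N)|\le C\delta^{N+1}$. By strong convexity, $|z'-z_N|\le C\delta^{N+1}$. A Taylor expansion of $\gamma(z_N)$ completes the proof.
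\end{proof}

\begin{proposition}\label{prop:local}
For either drift, \eqref{eq:H1}, (C1) and (C2) imply $R_{n,N}\le C\sigma\beta^N+Ca_n^{-C}\omega^{1/2}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:moment} gives $\mu_n(|\bar x|^{N+1})\le C\sigma^{N+1}+Ca_n^{-C}\omega$. For $\mu_n(f)$, use Taylor's formula and Lemma~\ref{lem:expand}.

For $A_n^{(s)}(\gamma)$, apply Lemma~\ref{lem:decision} to $\nu=\mu_n$ if $s=0$, and to the empirical measure in \eqref{eq:A} if $s=1/J$. By Jensen's inequality, the mean error is at most $C\{\mu_n(|\bar x|^{N+1})+\omega^{1/2}\}$. The joint cumulants of order $j$ of the variables $\nu(\bar x^\alpha)$ are $s^{j-1}$ times those of the $\bar x^\alpha$ under $\mu_n$. So the mean of a monomial in these variables is a polynomial in the moments $\mu_n(\bar x^\alpha)$, of the same total degree in $x$, with coefficients bounded uniformly in $s\in S$. By \eqref{eq:Lambdas}, the same polynomial expresses $\Lambda^{(s)}$ of this monomial through the $\Lambda x^\alpha$. Lemma~\ref{lem:expand} now gives the result.
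\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) Take $\sigma=\sigma_n$ and $\beta=\beta_n$. On $B_{2r}$ we have $|\eta_n|\le\sigma+c|x|$, which gives \eqref{eq:H1} for small $c$. With $e_0=|\Psi_n(\theta_0)|$, the definition of $\beta$ gives
\begin{equation}\label{eq:ej}
 e_j\sigma^{w-1}\le\beta^w,\qquad 0\le j\le w\le N .
\end{equation}
The coefficient of $\partial_x$ in $\cL_w$ consists of terms of the forms $x^{w+1}$, $\eps x^{w-1}$, and $\eta_\alpha x^w$ with $|\alpha|\le w$, where $x^i$ stands for a monomial of degree $i$. The coefficient of $\partial_x^2$ consists of terms $\eps x^w$. Substituting $x=\sigma u$ and using \eqref{eq:ej} proves (C1).

By Taylor's formula, the coefficients of $\partial_x$ and $\partial_x^2$ in $\cL_n-\sum_{w<N}\cL_w$ are, respectively,
\[
 O\Bigl(|x|^{N+1}+\eps|x|^{N-1}+\sum_{j=0}^Ne_j|x|^N\Bigr)\qquad\text{and}\qquad O(\eps|x|^N).
\]
With \eqref{eq:ej}, this proves (C2). Proposition~\ref{prop:local} gives (ii).

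(i) Let $\delta=a_n+\|\eta_n\|_{C^N(\Theta)}$ and $r=r_0$. Then $\sigma_n,\beta_n\le C\delta$. If $\delta$ is below a small constant, combine (ii) with Lemma~\ref{lem:tail}. Otherwise use the trivial bound $R_{n,N}\le C(1+\delta)^N\le C\delta^{N+1}$.

(iii) Choose $\theta_1\ne\theta_0$ with $H(\theta_1)\le H(\theta_0)$. The Hessian of $H$ at $\theta_0$ is $g$, so $H\ge H(\theta_0)$ on a closed neighborhood $U$ of $\theta_0$ with $\theta_1\notin U$. Let $\xi$ be smooth, zero on $U$, with $\xi(\theta_1)=1$. For fixed $t>0$ and $\Psi_n=\dd(H-t\xi)$, Theorem~\ref{thm:ldp} gives $\mu_n(U)\to0$. The same holds if $t=t_n\to0$ slowly enough. If $f$ is supported in $U$ and equals $1$ near $\theta_0$, then $\mu_n(f)\to0$, whereas $[\Lambda f]_N=1$.
\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:A2}]
Take $\sigma=a_n+\|\eta_n\|_\infty$ and $r=r_0$. Then \eqref{eq:H1} holds. For small $\sigma$ the moment bound follows from Lemmas~\ref{lem:tail} and~\ref{lem:moment}, and otherwise it is trivial. Markov's inequality with large $q$ gives \eqref{eq:A2}.
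\end{proof}

Call a functional \emph{tame} if, for every $j$, all its cumulants of order $j$ are divisible by $\eps^{j-1}$. This property bounds the degree of $\mathcal B_l(s)$. It also ensures that each step in the construction of $F$ involves only finitely many terms.

\begin{lemma}\label{lem:tame}
For every adjustment and every real $s$, the functionals $\Lambda$ and $\Lambda^{(s)}$ are tame. Under [B], so are $\bE$ and $\Omega^{(s)}$.
\end{lemma}

\begin{proof}
For $\Lambda$ we use induction on $j$, the case $j=1$ being trivial. Let $f=\sum t_if_i$. We have $\cL e^f=e^f(\cL f+\tau\eps\ip{\dd f,\dd f})$. Take the coefficient of $t_1\cdots t_j$ in $\Lambda(\cL e^f)/\Lambda(e^f)=0$. This gives
\[
 \sum_i\cum_j^\Lambda(f_1,\dots,\cL f_i,\dots,f_j)
 =-2\tau\eps\sum_{i<l}\cum_{j-1}^\Lambda\bigl(\ip{\dd f_i,\dd f_l},(f_k)_{k\ne i,l}\bigr).
\]
The right side is divisible by $\eps^{j-1}$ by induction.

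Regard $\cum_j^\Lambda$ as an $\cR$-linear functional on series in $j$ separate copies of $x$. Let $\cL^{[j]}$ be the sum of the operators $\cL$ acting on these copies. We have shown that $\cum_j^\Lambda$ maps the range of $\cL^{[j]}$ into $\eps^{j-1}\cR$. For $j\ge2$ it also vanishes on $\cR$. The weight-preserving part of $\cL^{[j]}$ has the form of $\cL_0$ in dimension $jp$. So the first identity in \eqref{eq:poisson} applies to $\cL^{[j]}$: every series is an element of $\cR$ plus an element of its range. Hence $\Lambda$ is tame.

For the other functionals we use two algebraic identities. By the Leonov--Shiryaev formula~\cite{LS}, the cumulant of $j$ monomials is a sum over partitions $\pi$ of all their factors. Each term is the product of the cumulants of the blocks, and only partitions whose blocks connect the $j$ monomials occur. Connectedness implies $\sum_{B\in\pi}(|B|-1)\ge j-1$. Thus tameness need only be checked on the indeterminates. It follows for $\Lambda^{(s)}$ from \eqref{eq:Lambdas}, and for $\bE$ from [B](b).

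Finally, Brillinger's formula~\cite{Brillinger} reads
\[
 \cum_j^{\bE\Lambda^{(s)}}(f_1,\dots,f_j)=\sum_\pi\cum_{|\pi|}^{\bE}\Bigl(\cum_{|B|}^{\Lambda^{(s)}}(f_i:i\in B):B\in\pi\Bigr),
\]
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Each term is divisible by $\eps^{j-|\pi|}\eps^{|\pi|-1}$. Taking $f_i=\gamma_i(\mathsf z)$ shows that $\Omega^{(s)}$ is tame.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Take $r=r_0$, $\sigma=a_n+\|\eta_n\|_{C^N(\Theta)}$ and $\beta=\sigma^2/a_n\ge\sigma$. Both $\sigma$ and $\beta$ are $O_{\Lm}(a_n)$. The event $\{\beta>c\}$ has probability $O(a_n^\infty)$, and $R_{n,N}\le C(1+\sigma)^N$ always. So we may assume $\beta\le c$.

Then \eqref{eq:H1} holds. Condition (C1) holds because $|\eta_\alpha|\le C\sigma$ for $|\alpha|<N$ and $\eps\le\sigma^2$. If $\chi$ is replaced by $1$, the Taylor remainder of the first-order coefficient is $O((\sigma+|x|)^{N+1})$. Restoring $\chi$ changes the drift by at most
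\[
 C|\Psi_n|^2\mathbf 1_{\{|\Psi_n|^2\ge a_n\}}\le Ca_n^{1-N}|\Psi_n|^{2N}\le C\sigma\beta^N(1+|u|)^{2N}.
\]
The second-order coefficient is as before. This proves (C2). Proposition~\ref{prop:local} and Lemma~\ref{lem:tail} give $R_{n,N}=O_{\Lm}(a_n^{N+1})$.

Taking expectations gives the stated expansion, because $\bE$ does not lower weight. By \eqref{eq:Lambdas} and the tameness of $\Lambda$, each factor $s$ comes with a factor $\eps$. Hence $\mathcal B_l(s)$ has degree at most $l$.

For local uniformity, use charts depending smoothly on $\theta_0$. The local constants depend only on bounds for finitely many derivatives and on the two lower bounds in Lemma~\ref{lem:decision}, and these are locally uniform. Lemma~\ref{lem:tail} at one point covers all nearby true values, because $\theta\mapsto\Psi^\theta$ is continuous in the uniform norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
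Write $\Omega=\Omega^{(s_*)}$. We construct $F$ so that
\begin{equation}\label{eq:goal}
 \Omega\gamma=\gamma(m(\theta_0))\qquad\text{for all }\gamma\text{ and all }\theta_0 .
\end{equation}
By \eqref{eq:Omega0}, $\Omega_0$ is evaluation at $z=0$. So we need $\Omega_w=0$ for all $w\ge1$.

Fix a Riemannian metric on $Z$, and take $x$ and $z$ to be normal coordinates. All constructions commute with orthogonal changes of these coordinates. Each coefficient of $\Omega$ is a polynomial in finitely many Taylor coefficients of $g$, $\Psi^{\theta_0}$, $W$ and $F$, the inverse Hessian of $W$, and the coefficients in [B]. The coefficients of $\Omega$ are therefore tensor fields in $\theta_0$, smooth up to the boundary.

Give $y$ weight $1$. We seek the Taylor series of $F$ as $\sum_{w\ge1}F_{w+1}$, where $F_{w+1}(\theta,y,\eps)$ is a polynomial in $(y,\eps)$, homogeneous of weight $w+1$. Suppose that $F_2,\dots,F_w$ have been chosen so that $\Omega_1=\dots=\Omega_{w-1}=0$ at every point. For $w=1$ nothing is assumed.

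\emph{The term to be removed.} Compute $\Omega$ with $F=F_2+\dots+F_w$, and give the auxiliary variables $t$ and $\lambda$ weight $-1$. By the induction hypothesis, the part of $\log\Omega e^{t\cdot z}$ of weight $w$ is $\Omega_we^{t\cdot z}$. Its component of degree $j$ in $t$ carries the power $\eps^{(w+j)/2}$. By Lemma~\ref{lem:tame}, it vanishes unless $(w+j)/2\ge j-1$. Hence
\begin{equation}\label{eq:defect}
 \Omega_we^{t\cdot z}=\sum_{\substack{1\le j\le w+2\\ j\equiv w\ (\mathrm{mod}\ 2)}}\eps^{(w+j)/2}Q_j(t),
\end{equation}
where $Q_j$ is a homogeneous polynomial of degree $j$ depending smoothly on $\theta_0$.

\emph{The effect of a new term.} Fix an index $j$ occurring in \eqref{eq:defect}. Let $P$ be a smooth field of homogeneous polynomials of degree $j$ on the cotangent spaces of $\Theta$. Put
\[
 \varphi=e^{-\tau\eps\Delta_y/2}P,\qquad F'=\tau\eps^{(w+2-j)/2}\nabla_y\varphi .
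\]
Because $j\le w+2$, the field $F'$ is a polynomial in $(y,\eps)$, and its weight is $w+1$. The part of $\Psi_n$ of weight one is $x+\eta_0$. So adding $F'$ to $F$ leaves $\cL_0,\dots,\cL_{w-1}$ unchanged and adds $F'(\theta_0,x+\eta_0,\eps)\cdot\partial_x$ to $\cL_w$.

By \eqref{eq:Lambda}, the maps $\Lambda_0,\dots,\Lambda_{w-1}$ are unchanged. With $\varphi$ evaluated at $x+\eta_0$, the increment of $\Lambda_wq$ is
\[
 \Lambda_0(F'\cdot\partial_x\cP q)=-\eps^{(w-j)/2}\Lambda_0(\varphi\,\cL_0\cP q)=\eps^{(w-j)/2}\Lambda_0(\varphi q).
\]
Here we used Gaussian integration by parts and $\Lambda_0\varphi=P(0)=0$.

Tilting $\Lambda_0$ by $e^{\lambda\cdot x}$ gives $x+\eta_0$ the law $N(\tau\eps\lambda,\tau\eps I)$, under which $\varphi$ has mean $P(\tau\eps\lambda)$. Thus the part of $\log\Lambda e^{\lambda\cdot x}$ of weight $w$ increases by $\tau^j\eps^{(w+j)/2}P(\lambda)$. By \eqref{eq:Lambdas},
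\[
 \log\Lambda^{(s)}e^{\lambda\cdot Y}=s^{-1}\log\Lambda e^{s\lambda\cdot x}\qquad(s\ne0),
\]
so the corresponding increment for $\Lambda^{(s)}$ is $s^{j-1}\tau^j\eps^{(w+j)/2}P(\lambda)$.

The total change in $\Lambda^{(s)}$ raises weight by at least $w$. Therefore $\Omega_0,\dots,\Omega_{w-1}$ are unchanged, and in computing the change in $\Omega_w$ we may replace $\mathsf z$ by $MY$ and $\bE$ by $\bE_0$. Since $s_*=-1/\tau$ and $\Omega_0e^{t\cdot z}=1$, the increment of $\Omega_we^{t\cdot z}$ is
\begin{equation}\label{eq:effect}
 (-1)^{j-1}\tau\,\eps^{(w+j)/2}P(M^{\mathsf T}t).
\end{equation}
These increments are additive in $F'$.

\emph{The recursion.} The matrix $MM^{\mathsf T}$ is invertible. Summing over the indices in \eqref{eq:defect}, set
\begin{equation}\label{eq:recursion}
 F_{w+1}:=\sum_j(-1)^j\eps^{(w+2-j)/2}\,\nabla_y\,e^{-\tau\eps\Delta_y/2}\bigl\{Q_j\bigl((MM^{\mathsf T})^{-1}My\bigr)\bigr\}.
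\end{equation}
By \eqref{eq:effect}, adding $F_{w+1}$ cancels \eqref{eq:defect} at every point. This completes the induction. By Borel's lemma and a partition of unity, there is a smooth $F$ with Taylor series $\sum_{w\ge1}F_{w+1}$ along $y=0$, $\eps=0$. It is an adjustment, and it satisfies \eqref{eq:goal}.

\emph{The estimates.} Equation \eqref{eq:goal} says that $\mathcal B_l(s_*)=0$ for all $l\ge1$. The coefficients $c_{k,J}$ reproduce the value at $s_*$ of every polynomial of degree at most $k$. So $\sum_Jc_{k,J}=1$, and $\sum_Jc_{k,J}\mathcal B_l(s_J)=0$ for $1\le l\le k$. Proposition~\ref{prop:bias} gives (i).

Part (ii) follows from $R_{n,1}=O_{\Lm}(a_n^2)$, because $[\Lambda^{(s)}\gamma(\mathsf z)]_1=\gamma(0)-\dd\gamma[M\eta_0]$ for every $s$.

For (iii), exhaust $\Theta^\circ$ by compact sets $K_k$. Choose $C_k$ and $n_k$ such that (i) for all $N\le2k+1$, and the $L^2$ form of (ii), hold with constant $C_k$ for $\theta_0\in K_k$ and $n\ge n_k$. Let $k_n\to\infty$ so slowly that eventually $n\ge n_{k_n}$ and $C_{k_n}\le a_n^{-1/2}$. For each fixed $N$, the bias is eventually at most $\|\gamma\|_{C^{N+1}}a_n^{N+1/2}$. The remainder in (ii) is $O_{L^2}(a_n^{3/2})$.
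\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gmm}]
The function $H^\theta=\frac12|\Psi^\theta|^2$ has a critical point at $\theta$ with Hessian $g(\theta)$. For interior $\theta$, this point is its unique minimizer. So $\dd H^\theta$ is a precontrast for $g$, and [I](a) holds.

The new deviation is $\dd\ip{\Psi^{\theta_0},\eta_n}+\frac12\dd|\eta_n|^2$, which gives [B](a). Its derivatives at $\theta_0$ are polynomials in the $\eta_\alpha$, with smooth coefficients and no constant term. The tameness of $\bE$ gives [B](b). Its value at $\theta_0$ is $\eta_0$ plus a quadratic term. This gives [B](c) and the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Suppose that distinct nodes $s'_0,\dots,s'_k\in S$ and coefficients $c_0,\dots,c_k$ give such a bias. Taking $\gamma=1$ gives $\sum c_i=1$. Choose $t$ with $M^{\mathsf T}t\ne0$, and let $\gamma=(t\cdot z)^{2l}$ near $m(\theta_0)$. By \eqref{eq:Omega0} and Proposition~\ref{prop:bias}, the bias is
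\[
 (2l-1)!!\,|M^{\mathsf T}t|^{2l}\eps^l\sum_ic_i(1+\tau s'_i)^l+O(\eps^{l+1}).
\]
The sum must vanish for $l=1,\dots,k+1$. The numbers $1+\tau s'_i$ are positive, so some polynomial of degree $k+1$ without constant term equals $1$ at all of them. Hence $\sum c_i=0$, a contradiction.

(ii) Put $v(\theta)=\theta(1-\theta)$. If $F$ does not depend on $y$, then
\[
 \cL=\eps v\,\partial^2+\{\bar X-\theta+\eps U(\theta,\eps)\}\partial
\]
for some smooth $U$. From $\Lambda\cL\theta=0$ we get $\Lambda\theta=\bar X+\eps\Lambda U$. For $\gamma(z)=z$ the estimator is $\mu_n(\theta)$. A bias of $o(\eps^2)$ throughout $\Theta^\circ$ forces first $U(\cdot,0)=0$ and then $\partial_\eps U(\cdot,0)=0$.

Modulo $\eps^3$, we then have $\Lambda\theta=\bar X$, and $\Lambda\cL(\theta-\bar X)^2=0$ shows that the variance under $\Lambda$ is $\eps v(\bar X)/(1+\eps)$. For $\gamma(z)=z^2$ the estimator is $\mu_n(\theta)^2-\operatorname{Var}_{\mu_n}(\theta)$. Its bias is therefore
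\[
 \eps v(\theta_0)\Bigl(1-\frac{1-\eps}{1+\eps}\Bigr)+O(\eps^3)=2v(\theta_0)\eps^2+O(\eps^3).
\]

(iii) Bernstein's theorem~\cite{Bernstein} states that any sequence decreasing to zero is the sequence of best uniform errors, by polynomials of degree at most $n$, of some continuous function on $I$. Apply it to $r_n^{1/2}$. These errors decay faster than every power of $n$, so Markov's inequality for polynomials shows that the function is smooth on $I$. Extend it to a smooth $\gamma$ on $\Theta$. The expectation of any estimator is a polynomial in $\theta$ of degree at most $n$. Its maximal bias on $I$ is therefore at least $r_n^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Adding $\eps^lV_l(\theta)$ to $F$ first affects $\cL_{2l-1}$. Since $\cP x=x+\eta_0$, it changes $\Lambda x$ by $\eps^lV_l(\theta_0)$ plus terms of higher weight. It changes the moments of higher degree only in weights above $2l$. Hence it changes $\Omega^{(0)}\gamma$ by $\eps^l\dd(\gamma\circ m)[V_l](\theta_0)+O(\eps^{l+1})$. Using a smooth right inverse of $\dd(\gamma\circ m)$, choose $V_1,V_2,\dots$ successively so that $\mathcal B_l(0)\gamma=0$ at every point. Borel's lemma gives $V(\cdot,\eps)$ with Taylor series $\sum_l\eps^{l-1}V_l$. Now apply Proposition~\ref{prop:bias}.
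\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nef}]
Here $g=v^{-1}$ and $g^{-1}\Psi_n=\theta-\bar X$. Thus \eqref{eq:nef} is $\cL_n$ for the $V$ that cancels the first-order part of $\tau\Delta$. Assumptions [I] and [B] hold by Example~\ref{ex:iid}. After a linear change of variables, let $v(\theta_0)=I$, $x=\theta-\theta_0$ and $y=\bar X-\theta_0$. All $\eta_\alpha$ are linear in $y$, and
\[
 \cL=\tau\eps\sum_{i,j}v^{ij}\partial_i\partial_j+(y-x)\cdot\partial_x .
\]
By \eqref{eq:Lambda}, $\Lambda f$ is a series in $y$ and $\tau\eps$. So the coefficient of $\eps^l$ in $\bE\Lambda f$ is a polynomial in $\tau$ of degree at most $l$. By Theorem~\ref{thm:main}(i) with $N=2k+1$ and Lagrange interpolation, it suffices to prove that $\bE\Lambda f=f(\theta_0)$ at $\tau=-1$.

For a polynomial $q(y)$, let $\mathcal Eq$ be the series in $(x,\eps)$ of $\E_{n,\theta_0+x}\,q(\bar X-\theta_0)$. Differentiating the likelihood gives
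\[
 \mathcal E(y^iq)=\Bigl(x^i+\eps\sum_jv^{ij}\partial_j\Bigr)\mathcal Eq,\qquad \mathcal E1=1 .
\]
Thus $\mathcal E$ extends $\R[[\eps]]$-linearly to series. It does not lower weight, and its weight-preserving part $e^{\eps\Delta_x/2}$ is invertible. Let $\mathcal U=\mathcal E^{-1}$, extended linearly over series in $(y,\eps)$. Then
\[
 \mathcal U\Bigl(x^ih+\eps\sum_jv^{ij}\partial_jh\Bigr)=y^i\,\mathcal Uh
\]
for every series $h$. Taking $h=\partial_iq$ and summing over $i$ gives $\mathcal U\cL=0$ at $\tau=-1$. Applying $\mathcal U$ to \eqref{eq:poisson} shows that $\Lambda=\mathcal U$ at this temperature. Hence $\bE\Lambda f=(\mathcal E\,\mathcal Uf)|_{x=0}=f(\theta_0)$.
\end{proof}

\appendix

\section{A Sard-Type Lemma}\label{app}

The following lemma is a smooth version of the argument behind \cite[Theorem 1.2]{FFR}. We give a direct proof, modeled on the usual proof of Sard's theorem.

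\begin{lemma}\label{lem:sard}
Let $\mathcal M$ be a second countable Riemannian manifold without boundary, and let $G\ge0$ be smooth on $\mathcal M$. Suppose that $\phi:\mathcal M\to\R$ satisfies
\[
 |\phi(\Gamma(1))-\phi(\Gamma(0))|\le\int_0^1\sqrt{G(\Gamma(t))}\,|\Gamma'(t)|\,\dd t
\]
for every $C^1$ curve $\Gamma$. Then $\phi(\{G=0\})$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
We use induction on the dimension $k$. For $k=0$ the manifold is countable. For $k\ge1$ it suffices to work in one chart.

A zero of $G$ at which some derivative does not vanish lies on one of the countably many hypersurfaces $\{\partial^\alpha G=0,\ \dd\partial^\alpha G\ne0\}$. The hypothesis passes to each of them. By induction, such zeros have a null image.

Now divide a compact cube into $O(\delta^{-k})$ cubes of side $\delta$. If a small cube contains a point at which $G$ and all its derivatives vanish, then $G\le C\delta^{2k}$ on it. The oscillation of $\phi$ on that cube is then at most $C\delta^{k+1}$. The image of all such points has outer measure $O(\delta)$, and $\delta$ is arbitrary.
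\end{proof}

\end{document}
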